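\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp averaging and completeness of the spectral series]
{The Two-Dimensional Magnetic Schr\"odinger Operator:
Sharp Averaging at All Energies and Completeness of the Spectral Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator in the plane with a uniform magnetic
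field and an analytic periodic potential of size $\eps$. Near an energy $E$
we conjugate it to a direct sum of one-dimensional Harper-type operators,
one for each Landau level, up to an error of norm
$C\eps\exp(-c(1+E)^{1/4}/\eps)$. The estimate requires only that
$(1+E)^{1/4}/\eps$ be large. It is uniform in the semiclassical parameter
$h\in(0,1]$, so the Landau bands may overlap. We prove the same bound for
the classical averaging and show that the order of the exponent is optimal.
It follows that, away from the separatrices, the Bohr--Sommerfeld spectral
series exhaust the spectrum and give the correct multiplicities. For
rational flux we obtain the numbers of subbands predicted by Br\"uning,
Dobrokhotov and Pankrashkin.
\end{abstract}

\maketitle

A charged particle in a uniform magnetic field runs along a circle, and a
periodic electric field makes the center of this circle drift. Br\"uning,
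Dobrokhotov and Pankrashkin \cite{BDP} averaged out the rotation, quantized
the drift, and so found points close to the spectrum of the Schr\"odinger
operator. They asked whether the whole spectrum arises in this way. We
approach the question by averaging the operator itself.

\section{Statement of the problem and outline of the results}

\subsection{The operator, the assumptions, and the large parameter}

Consider in $L^2(\R^2)$ the operator
\[
\wh H=\frac12\Big(-ih\frac{\partial}{\partial x_1}+x_2\Big)^2
+\frac12\Big(-ih\frac{\partial}{\partial x_2}\Big)^2+\eps v(x),
\qquad 0<h\le1,\quad\eps>0,
\]
and its classical Hamiltonian $H$. The potential $v=\sum v_ke^{ik\cdot x}$ is
real, analytic, and periodic with respect to a lattice $\Gamma$; here $k$
runs over the dual lattice $\Gamma^*$. After shifting the energy and
rescaling $\eps$ we may assume that, for some $\rho>0$,
\begin{equation}\label{v}
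v_0=0,\qquad \|v\|_\rho:=\sum|v_k|e^{\rho|k|}\le1 .
\end{equation}

The cyclotron variables $z=(-p_2,p_1+x_2)$ and the guiding center $y=x-z$ give
\[
H=I+\eps V,\qquad I=|z|^2/2,\qquad V=v(z+y).
\]
The mean of $V$ over the rotations of $z$ is
$\bar v(I,y)=\sum v_kJ_0(|k|\sqrt{2I})e^{ik\cdot y}$.
We have $[\hat z_1,\hat z_2]=ih=-[\hat y_1,\hat y_2]$ and
$[\hat z_j,\hat y_l]=0$, so $L^2(\R^2)=L^2(\R)\otimes L^2(\R)$. The oscillator
$\wh I$ acts in the first factor, and its eigenvalues are the Landau levels
$I_\mu=(\mu+\frac12)h$. The second factor carries the magnetic translations
$\exp(i\gamma\wedge\hat y/h)$, $\gamma\in\Gamma$, and the \emph{Harper-type
operators} $\hat p=\sum p_ke^{ik\cdot\hat y}$ with periodic symbols $p(y)$.

Given an energy $E\ge0$, we put
\[
R=(1+2E)^{1/2},\qquad \lambda=\sqrt R/\eps .
\]
The drift velocity at this energy is $O(1/\lambda)$, and $\lambda$ will be our
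large parameter.

\subsection{Earlier work and the aims of the paper}

Theorem~3.1 of \cite{BDP} rests on Neishtadt's method \cite{Ne,BDPo}. It
averages $H$ for bounded $I$ and small $\eps$, with remainder $e^{-c/\eps}$.
Proposition~1.1 of \cite{BDP} then gives numbers at distance $O(h^L+\eps^K)$
from $\spec\wh H$, for arbitrary $K$ and $L$. The converse inclusion is left
open in \cite[\S6.3]{BDP}, and the subbands are counted heuristically in
\cite[\S8]{BDP}. The associated Harper-type operators are studied further
in \cite{Pa}.

A single isolated Landau band was reduced to a Harper-type operator by
Helffer and Sj\"ostrand \cite{HS2}; see \cite{Nen} for almost invariant
subspaces. Asch and Meresse \cite{AM} decouple all the levels exactly when the
potential is small compared with their spacing, for a class of potentials that
excludes the periodic ones. Magnetic normal forms with remainders of power
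order are found in \cite{Iv,RV}, and high Landau levels for decaying
potentials in \cite{PRV}.

Our aim is an estimate in operator norm that needs no gaps between the bands,
no relation between $h$ and $\eps$, and no bound on $E$. We have not found such
an estimate in the literature, nor the factor $(1+E)^{1/4}$ in the exponent,
even for the classical problem.

\subsection{List of notation}

\begin{itemize}
\item $c$, $C$, $\lambda_0$ are positive constants depending only on $\Gamma$
and $\rho$; inside the proofs they may change from line to line;
\item $\sigma=\rho/12$, and $b=R^{-1/2}$, so that $\eps b=1/\lambda$;
\item $\delta=C\eps e^{-c\lambda}$ is the size of the remainder;
\item $\langle u\rangle=(1+|u|^2)^{1/2}$, and
$\Omega=\{u\in\R^2:\langle u\rangle\ge R/8\}$;
\item $\Theta_\varphi$ is the flow of $I$, which rotates $z$, and $\bar a$ is
the mean of $a\circ\Theta_\varphi$ over a period;
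\item $\hat a=\Op(a)$ is the Weyl quantization;
\item $\dim$ is the number of states per cell (the von Neumann dimension) of a
projection commuting with the magnetic translations;
\item $\eta=|\R^2/\Gamma|/(2\pi h)$ is the flux; it is the dimension of a
Landau level.
\end{itemize}

\subsection{Classical and quantum averaging (sections 2--4)}

\begin{theorem}\label{T1}
Let $\lambda\ge\lambda_0$. On the domain
$D=\{\langle\Re z\rangle>R/2,\ |\Im z|<\sigma,\ |\Im y|<\sigma\}$ there are a
canonical map $\Psi$ and a rotation-invariant function $Z$, both holomorphic
and real at real points, such that $\Psi-\mathrm{id}$ and $Z$ are periodic in
$y$ and
\[
|\Psi-\mathrm{id}|\le C/\lambda,\qquad |Z-\eps\bar v|\le C/\lambda^2,\qquad
|H\circ\Psi-I-Z|\le\delta .
\]
\end{theorem}

For $E=0$ this holds on the whole phase space. For large $E$ the potential
need not be small.

We say that a family of unitary operators $U=U(h)$ \emph{quantizes} $\Psi$ if
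$\|U^*\Op(a\circ\Psi^{-1})U-\Op(a)\|\to0$ as $h\to0$, for every smooth $a$
that is periodic in $y$ and supported in $\{|I-E|<R^2/4\}$. Let $\mathcal W$
be the set of $\mu$ with $|I_\mu-E|\le R^2/4$, and $\Pi_0$ the projection onto
these Landau levels. Our main result is the following.

\begin{theorem}\label{T2}
Let $\lambda\ge\lambda_0$ and $0<h\le1$. There are real periodic symbols
$Z^\mu(y)$, $\mu\in\mathcal W$, a unitary operator $U$, and a self-adjoint
operator $H^\perp$ in $\ran(1-\Pi_0)$ such that
\begin{equation}\label{main}
\Big\|U^*\wh HU-\Big(\bigoplus_{\mu\in\mathcal W}(I_\mu+\wh Z^\mu)\Big)
\oplus H^\perp\Big\|\le\delta .
\end{equation}
Both $U$ and $H^\perp$ commute with the magnetic translations, and
\begin{equation}\label{Zmu}
\begin{gathered}
\|H^\perp-\wh I\|\le C\eps,\qquad \|Z^\mu\|_\sigma\le C/\lambda,\\
\|Z^\mu-\eps\bar v(I_\mu,\cdot)\|_\sigma\le C\eps(\eps+h^2)/R .
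\end{gathered}
\end{equation}
For fixed $\eps$ and $E$ the family $U$ quantizes $\Psi$.
\end{theorem}

Since $\eps=\sqrt R/\lambda\ll R^2$, the operator $H^\perp$ does not affect the
spectrum in
\[
\Delta_E=[E-R^2/8,\ E+R^2/8].
\]
For example, if $v=A\cos x_1+B\cos\beta x_2$, the spectrum in $\Delta_E$ is
given to leading order by the Harper operators
\[
I_\mu+\eps AJ_0(\sqrt{2I_\mu})\cos\hat y_1
+\eps BJ_0(\beta\sqrt{2I_\mu})\cos\beta\hat y_2
\]
of \cite[\S6.5]{BDP}, whether or not their spectra overlap.

\subsection{Spectral series and subbands (sections 5--6)}

Fix $\kappa>0$ and an integer $L\ge2$. Closed level curves of $I_\mu+Z^\mu$
give \emph{Bohr--Sommerfeld points}, computed to order $L$ in $h$. Open curves
give intervals, the \emph{interior series}. Let $\Sigma$ be the union of these
points and intervals over $\mu\in\mathcal W$. As in \cite{BDP}, we set aside
the levels close to a separatrix or to a degenerate critical point, closeness
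being measured by $\kappa$. They form a set $\Sigma^{\rm sing}$. The exact
definitions are in section~5.

\begin{theorem}\label{T3}
Let $\lambda\ge\lambda_0$, $h\le h_{\kappa,L}$, and
$\delta'=\delta+C_{\kappa,L}h^L/\lambda$.

\textup{(a)} Every point of $\Sigma\cap\Delta_E$ is within $\delta'$ of
$\spec\wh H$.

\textup{(b)} Every point of $\spec\wh H\cap\Delta_E$ is within $\delta'$ of
$\Sigma\cup\Sigma^{\rm sing}$.

\textup{(c)} Let an interval $\Delta\subset\Delta_E$ be farther than $\delta'$
from $\Sigma^{\rm sing}$ and from the interior series, and let its ends be
farther than $\delta'$ from $\Sigma$. Then $\dim\mathbf 1_\Delta(\wh H)$ is the
number of Bohr--Sommerfeld points in $\Delta$, counted with multiplicity.
\end{theorem}

Part (b) is the converse inclusion asked for in \cite[\S6.3]{BDP}. For
rational flux $\eta=N/M$ we show that a Landau band contributes $N$ subbands
and an isolated Bohr--Sommerfeld point $M$ subbands.

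\subsection{Sharpness (section 7)}

\begin{theorem}\label{T4}
Let $\Gamma=2\pi\Z^2$, and fix the constants $c,C$ in Theorem~\ref{T1}. There
are $\lambda_1$ and $C_1$ with the following property. If $E\ge1$,
$\lambda\ge\lambda_1$ and $\eps\le e^{c\lambda/2}$, then for some
trigonometric polynomial $v$ satisfying \eqref{v}, every map $\Psi$ as in
Theorem~\ref{T1} obeys
\begin{equation}\label{low}
\sup_{I\in\Delta_E}\big|H\circ\Psi-\overline{H\circ\Psi}\big|
\ge2e^{-C_1\lambda}.
\end{equation}
Hence $\sup|H\circ\Psi-I-Z|\ge e^{-C_1\lambda}$. Moreover, for any $U$,
$Z^\mu$, $H^\perp$ with the other properties listed in Theorem~\ref{T2}, the
lower limit as $h\to0$ of the norm in \eqref{main} is at least
$e^{-C_1\lambda}$.
\end{theorem}

The condition on $\eps$ ensures that $\delta$ is exponentially small. It always
holds for $\eps\le1$.

\section{Symbols with real and complex frequencies}

\subsection{The bracket}

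For $\zeta=(\xi,k)\in\R^2\times\Gamma^*$ put $|\zeta|=|\xi|+|k|$ and
$e_\zeta=e^{i(\xi\cdot z+k\cdot y)}$. Let $\cA_s$ be the space of symbols
\[
a=\int e_\zeta\,d\alpha(\zeta),\qquad
|a|_s:=\int e^{s|\zeta|}\,d|\alpha|<\infty ,
\]
where $\alpha$ is a complex measure. The use of such norms for estimates
uniform in $h$ is taken from Bambusi, Graffi and Paul \cite{BGP}. The operator
$\hat a$ commutes with the magnetic translations, and $\|\hat a\|\le|a|_0$. The
symbol $\{a,a'\}$ of $\frac ih[\hat a,\hat a']$ is determined by
\begin{equation}\label{br}
\{e_\zeta,e_{\zeta'}\}=\frac2h\sin\frac{h\omega}2\;e_{\zeta+\zeta'},\qquad
\omega=\xi\wedge\xi'-k\wedge k' .
\end{equation}
In sections 2 and 3 we also allow $h=0$. The multiplier is then $\omega$, and
the bracket is the Poisson bracket. From \eqref{br} we get, for $0<d\le s$,
\begin{equation}\label{br2}
|\{a,a'\}|_s\le\frac2h|a|_s|a'|_s,\qquad
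|\{a,a'\}|_{s-d}\le\frac Cd|a|_s|a'|_{s+\sigma}.
\end{equation}

Since $I$ is quadratic,
$\partial a:=\{I,a\}=\frac d{d\varphi}a\circ\Theta_\varphi|_{\varphi=0}$ for
every $h$. The homological equation $\partial Sa=a-\bar a$ is solved by
\[
Sa=\frac1{2\pi}\int_0^{2\pi}(\varphi-\pi)\,a\circ\Theta_\varphi\,d\varphi .
\]

\subsection{Local norms}

The norms $|\cdot|_s$ do not detect the decay of $\bar v$ at large $|z|$. To
capture it we admit complex frequencies. For $u\in\R^2$ let $|a|_{u,s,t}$ be
the infimum of $\int e^{s|\Re\zeta|}d|\alpha|$ over all representations
\begin{equation}\label{rep}
a(z,y)=\int e^{i(\xi\cdot(z-u)+k\cdot y)}\,d\alpha(\xi,k),\qquad
\xi\in\mathbb C^2,\quad|\Im\xi|\le t .
\end{equation}
Then $|a|_{u,s,t}\le|a|_s$, and
\begin{equation}\label{pt}
|a(z,y)|\le|a|_{\Re z,s,t}\qquad\text{for }|\Im z|,\ |\Im y|\le s .
\end{equation}
Moving $u$ by $u'$ changes the norm by a factor of at most $e^{t|u'|}$, and
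$|a\circ\Theta_\varphi|_{u,s,t}=|a|_{\Theta_\varphi u,s,t}$. Choosing almost
optimal measures on short arcs and integrating, we obtain
\begin{equation}\label{av}
|\bar a|_{u,s,t}+|Sa|_{u,s,t}\le
\int_0^{2\pi}|a|_{\Theta_\varphi u,s,t}\,d\varphi .
\end{equation}

A term of order $n$ in perturbation theory will be measured by a norm of
Nagumo type:
\[
\|a\|_{u,n}=\sup_{0<d\le\sigma}(d/\sigma)^{2n-2}\,|a|_{u,\,4\sigma-d-hnb,\,nb},
\qquad hnb\le\sigma .
\]

\begin{prop}\label{Pbr}
Let $j,l\ge1$, $n=j+l$, and $hnb\le\sigma$. If $h>0$, let also
$a,a'\in\cA_{4\sigma}$. Then
\[
\|\{a,a'\}\|_{u,n}\le Cjl\,\|a\|_{u,j}\|a'\|_{u,l}.
\]
\end{prop}

\begin{proof}
First, \eqref{br} may be applied to the representations \eqref{rep}. For $h=0$
this is clear. For $h>0$ the bracket of a function with a plane wave is that
wave times a difference of two translates of the function. Insert the real
representation of $a'$, then the complex one of $a$, and integrate out the
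former. This produces translates of $a'$ by vectors with imaginary part at most
$hjb/2\le\sigma/2$, and for these we may use the complex representation of
$a'$. All the integrals converge absolutely.

For $|\Im\xi|\le jb$ and $|\Im\xi'|\le lb$ the multiplier in \eqref{br} is
bounded by
\[
|\omega|e^{h|\Im\omega|/2}\le(|\Re\zeta|+j)(|\Re\zeta'|+l)\,
e^{hlb|\Re\zeta|+hjb|\Re\zeta'|}.
\]
Hence $|\{a,a'\}|_{u,4\sigma-d-hnb,nb}$ is at most the product of
\[
\int(|\Re\zeta|+j)\,e^{(4\sigma-d-hjb)|\Re\zeta|}\,d|\alpha|
\]
and the corresponding integral for $a'$. Use the definition of $\|a\|_{u,j}$
with $d(1-\frac1{2j})$ in place of $d$. For a suitable $\alpha$ the displayed
integral is then at most $Cj(\sigma/d)^{2j-1}\|a\|_{u,j}$. The two exponents
add up to $2n-2$.
\end{proof}

\section{Averaging of the symbol. The classical problem}

\subsection{Averaging over a short time}

We first replace $V$ by its mean over a time of order $b$. This mean is
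concentrated near the points of the cyclotron circle at which the velocity is
orthogonal to a wave vector.

\begin{prop}\label{P1}
For $\lambda\ge\lambda_0$ there are real symbols $W$ and $f$, with $W$
independent of $h$ and $|W|_{6\sigma}\le C/\lambda$, such that
\[
e^{-i\wh W/h}\wh He^{i\wh W/h}=\wh I+\hat f\quad(h>0),\qquad
H\circ\Psi_0=I+f\quad(h=0),
\]
where $\Psi_0$ is the time-one map of $-W$. We have $|f|_{4\sigma}\le C\eps$,
$|\bar f-\eps\bar v|_{4\sigma}\le C/\lambda^2$, and
\begin{equation}\label{mean}
\int_0^{2\pi}|f|_{\Theta_\varphi u,4\sigma,b}\,d\varphi\le C/\lambda,
\qquad u\in\Omega .
\end{equation}
\end{prop}

\begin{proof}
Put $V_\varphi=V\circ\Theta_\varphi$,
$\gamma(\varphi)=(b\sqrt\pi)^{-1}e^{-\varphi^2/b^2}$,
$w(\varphi)=\mathbf 1_{\varphi>0}-\int_{-\infty}^\varphi\gamma$, and
\[
\widetilde V=\int_\R\gamma V_\varphi\,d\varphi,\qquad
W=\eps\int_\R wV_\varphi\,d\varphi .
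\]
Then $\partial W=\eps(\widetilde V-V)$. Since $|V_\varphi|_{6\sigma}\le1$, we
have $|W|_{6\sigma}\le C\eps b$. With $\mathcal La=\{a,W\}$ the transformed
symbol is $e^{\mathcal L}H=I+f$, where
\[
f=\eps\widetilde V+f',\qquad
f'=\eps\sum_{m\ge1}\mathcal L^m\Big(\frac V{m!}
+\frac{\widetilde V-V}{(m+1)!}\Big).
\]
On the frequencies of $V_\varphi$ and $V_{\varphi'}$ we have
$|\omega|\le|k||k'||\varphi-\varphi'|$, so
$|\{V_\varphi,V_{\varphi'}\}|_{5\sigma}\le C|\varphi-\varphi'|$. Therefore
$\eps\mathcal LV$ and $\eps\mathcal L\widetilde V$ are $O(\eps^2b^2)$ in
$\cA_{5\sigma}$. By \eqref{br2},
$|\mathcal L^ma|_{4\sigma}\le(Cm/\lambda)^m|a|_{5\sigma}$. Thus the series
converges and $|f'|_{4\sigma}\le C/\lambda^2$. It remains to prove \eqref{mean}
for $\eps\widetilde V$.

For each $k\ne0$ write
\[
e^{ik\cdot\Theta_\varphi z}=e^{i|k||u|\cos(\varphi-\varphi_0)}\,
e^{i\xi\cdot(z-u)},\qquad\xi=\Theta_{-\varphi}k ,
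\]
where $\varphi_0$ is the angle between $u$ and $k$. Let
$c_\Gamma=\min(1,\min_{k\ne0}|k|)$, and define $\theta\le b$ by
$|k|\sinh\theta=c_\Gamma b$. In the integral for $\widetilde V$ move the contour
to the segments
\[
\Im\varphi=-\theta\operatorname{sign}\sin(\Re\varphi-\varphi_0),
\]
joined by vertical segments at $\Re\varphi\in\varphi_0+\pi\Z$. On this contour
$|\Im\xi|\le b$, $|\Re\xi|\le|k|+1$, and
$|\gamma(\varphi)|\le e\gamma(\Re\varphi)$. Hence
$|\widetilde V|_{u,4\sigma,b}$ is at most
\[
C\sum_k|v_k|e^{8\sigma|k|}\Big(\int_\R\gamma(\varphi)
e^{-c_\Gamma b|u||\sin(\varphi-\varphi_0)|}d\varphi
+b\sum_{m\in\Z}\gamma(\varphi_0+\pi m)\Big).
\]
The mean of the parenthesis over $\varphi_0$ is at most $C(1+b|u|)^{-1}+Cb$.
For $u\in\Omega$ we have $1+b|u|\ge bR/8=1/(8b)$, and \eqref{mean} follows.
\end{proof}

\subsection{The recursion}

We use a Lie transform in the form of a flow in the coupling constant
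(cf.~\cite{De}). Put $F_1=G_1=f$ and define real symbols by
\begin{gather*}
F_n=\frac1{n-1}\sum_{j+l=n}\{F_j,B_l\},\qquad
G_n=F_n+\sum_{j+l=n}\{Z_j,B_l\}\qquad(n\ge2),\\
Z_n=\bar G_n/n,\qquad B_n=-SG_n\qquad(n\ge1).
\end{gather*}
Thus $\partial B_n=nZ_n-G_n$. Write
\[
[a]_n=\sup_{u\in\Omega}|a|_{u,2\sigma,t_n},\qquad t_n=\min(nb,\sigma/h).
\]

\begin{prop}\label{P2}
Let $X_n$ be any of the symbols $F_n$, $\partial B_n$, $\{F_j,B_l\}$,
$\{Z_j,B_l\}$ with $j+l=n$. For all $n\ge1$ and $0\le h\le1$,
\begin{equation}\label{loc}
[Z_n]_n+[B_n]_n+b\,[X_n]_n\le(C/\lambda)^nn!\,.
\end{equation}
If $h>0$, then also
\begin{equation}\label{glob}
|Z_n|_{4\sigma}+|B_n|_{4\sigma}+|X_n|_{4\sigma}\le h\,(C\eps/h)^n .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{br2}, the numbers
$g_n=|F_n|_{4\sigma}+|Z_n|_{4\sigma}+|B_n|_{4\sigma}$ satisfy $g_1\le C\eps$ and
$g_n\le Ch^{-1}\sum_{j+l=n}g_jg_l$. Comparison with the Catalan numbers gives
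\eqref{glob}. If $hnb>\sigma$, then $\eps/h<n/(\sigma\lambda)$, and \eqref{loc}
follows from \eqref{glob}.

Now let $hnb\le\sigma$, and put
\begin{gather*}
m_n(a)=\sup_{u\in\Omega}\int_0^{2\pi}\|a\|_{\Theta_\varphi u,n}\,d\varphi
+b\sup_{u\in\Omega}\|a\|_{u,n},\\
x_n=m_n(F_n)+\sup_{u\in\Omega}\|Z_n\|_{u,n}+\sup_{u\in\Omega}\|B_n\|_{u,n}.
\end{gather*}
By \eqref{av}, the last two terms are at most $Cm_n(G_n)$. So
$x_1\le C/\lambda$ by Proposition~\ref{P1}. Every bracket in the recursion
contains a factor $B_l$, which is bounded uniformly in $u$. By
Proposition~\ref{Pbr} its $m_n$-norm is therefore at most $Cjl\,x_jx_l$, and
\[
x_n\le C\sum_{j+l=n}jl\,x_jx_l .
\]
Since $\sum_{j+l=n}j!\,l!\le4(n-1)!$, induction gives
$x_n\le x_1(4Cx_1)^{n-1}(n-1)!$. Taking $d=\sigma$ in the definition of
$\|\cdot\|_{u,n}$, we obtain \eqref{loc}.
\end{proof}

\subsection{Truncation}

Let $n_*=\lfloor c_1\lambda\rfloor$, where $c_1$ is a small constant. For
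$0\le s\le1$ put
\[
Z(s)=\sum_{n\le n_*}s^nZ_n,\qquad F(s)=\sum_{n\le n_*}s^{n-1}F_n,\qquad
B(s)=\sum_{n\le n_*}s^{n-1}B_n ,
\]
and $H_s=I+Z(s)+(1-s)F(s)$. This family joins $H_0=I+f$ to the
rotation-invariant symbol $H_1=I+Z(1)$. The recursion gives the identity
\begin{equation}\label{lax}
\frac{dH_s}{ds}=\{H_s,B\}-r,\qquad
r=\sum_{j,l\le n_*<j+l}s^{j+l-2}\{sZ_j+(1-s)F_j,B_l\}.
\end{equation}
Given $C$, we can take $c_1$ so small that each term of the sequence
$(C/\lambda)^nn!$, $n\le2n_*$, is at most half of the preceding one. Summing the
bounds \eqref{loc}, even with an extra factor $e^{\sigma n}$, and using
$1/(b\lambda)=\eps$, we get the following majorants:
\begin{equation}\label{sums}
\begin{gathered}
Z(s),\ B(s)=O(1/\lambda),\qquad Z(1)-\eps\bar v=O(1/\lambda^2),\\
\partial B(s)=O(\eps),\qquad r=O(\eps2^{-n_*}).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
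Take $h=0$. By \eqref{pt}, the bounds \eqref{sums} hold pointwise for
$\Re z\in\Omega$, $|\Im z|,|\Im y|<2\sigma$. This domain contains a
neighborhood of $D$ of fixed width. Let $\Phi_s$ be the Hamiltonian flow of
$B(s)$. By Cauchy's inequalities, $\Phi_s^{\pm1}$ and $\Psi_0$ move the points
near $D$ by $O(1/\lambda)$. By \eqref{lax},
$\frac d{ds}(H_s\circ\Phi_s)=-r\circ\Phi_s$. Hence
$\Psi=\Psi_0\circ\Phi_1^{-1}$ and $Z=Z(1)$ have the required properties.
\end{proof}

\section{Quantum averaging}

The bounds \eqref{sums} say nothing outside $\Omega$, where the truncated series
may be very large. So we have to localize in the Landau index. For $j=0,1,2,3$
let $\Pi_j$ be the spectral projection of $\wh I$ for the interval
$|I-E|\le(6+j)R^2/24$, and let $\Pi=\Pi_3$. The next estimates are proved in the
Appendix.

\begin{prop}\label{PA}
Let $a\in\cA_{4\sigma}$, $0\le t\le\sigma/h$, and $|\theta|\le c/R$. Then
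\begin{align}
\|\Pi e^{\theta\wh I/h}\,\hat a\,e^{-\theta\wh I/h}\Pi\|
&\le Ce^{\sigma t}\sup_{u\in\Omega}|a|_{u,2\sigma,t},\label{A1}\\
\|(1-\Pi_{j+1})\,\hat a\,\Pi_j\|&\le Ce^{-cR/h}|a|_\sigma,
\qquad j=0,1,2.\label{A2}
\end{align}
\end{prop}

Since $t_n\le n$, the bounds \eqref{sums} hold for the operator norm on the
left of \eqref{A1}. We now prove Theorem~\ref{T2}.

\subsection{The conjugation}

Choose $c_0$ with $Cc_0\le1/4$, where $C$ is the constant in \eqref{glob}. Put
$\mathsf B=\wh B$ if $\eps\le c_0h$, and $\mathsf B=\Pi\wh B\Pi$ otherwise.
Define unitary operators by
\[
\frac{dU_s}{ds}=\frac ihU_s\mathsf B(s),\quad U_0=1,\qquad
U=e^{i\wh W/h}U_1,\qquad Y_s=U_s^*U_1 .
\]
They commute with the magnetic translations. They preserve the domain of
$\wh I$, because $\wh W$ and $\mathsf B$ have bounded commutators with $\wh I$.
From \eqref{lax} we get
\[
\wh H_1-U^*\wh HU=\int_0^1Y_s^*D_sY_s\,ds,\qquad
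D_s=-\hat r+\frac ih[\wh H_s,\wh B-\mathsf B].
\]
We claim that
\begin{equation}\label{claim}
\|D_sY_s\Pi_0\|\le C\eps e^{-c\lambda},\qquad
\big\|\tfrac ih[\wh I,\mathsf B]\big\|\le C\eps .
\end{equation}
If $\eps\le c_0h$, then $D_s=-\hat r$, and both bounds follow from \eqref{glob}.

Let $\eps>c_0h$. The second bound is the estimate of $\partial B$ in
\eqref{sums}. For the first we use exponential weights in the manner of Combes
and Thomas. By \eqref{sums} and Gronwall's inequality,
\[
\|e^{\theta\wh I/h}Y_se^{-\theta\wh I/h}\Pi\|\le e^{C/(\lambda h)},\qquad
\theta=\pm c/R .
\]
The spectra of $\wh I$ in $\ran\Pi_0$ and in $\ran(1-\Pi_1)$ are at least
$R^2/24$ apart. So, for large $\lambda$,
\[
\|(1-\Pi_1)Y_s\Pi_0\|\le2e^{-cR/h}.
\]
By \eqref{glob}, the $\cA_{4\sigma}$-norms of $Z$, $F$, $B$, $\partial B$ and
$r$ do not exceed
\[
\sum_{n=1}^{2n_*}(C\eps/h)^n\le e^{2Cn_*\eps/h}\le e^{2Cc_1R/h}=:Q .
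\]
In particular, $\|D_s\|\le CQ^2/h$. Next,
\[
(\wh B-\mathsf B)\Pi_2=(1-\Pi)\wh B\Pi_2,\qquad
\tfrac ih[\wh I,\wh B-\mathsf B]\Pi_1=(1-\Pi)\Op(\partial B)\Pi_1 .
\]
Apply \eqref{A2} to these two operators, to $(1-\Pi_2)(\wh H_s-\wh I)\Pi_1$, and
to $(1-\Pi)\hat r\Pi_1$. Altogether we find
\[
\|D_sY_s\Pi_0\|\le\|\Pi\hat r\Pi\|+Ch^{-1}Q^2e^{-cR/h},
\]
with $c$ independent of $c_1$. The first term is $O(\eps2^{-n_*})$. For small
$c_1$ the second is at most $Che^{-cR/(2h)}$. Since $h<\eps/c_0$ and
$R/h>c_0\lambda$, this proves \eqref{claim}.

The second bound in \eqref{claim} gives $\|U_1^*\wh IU_1-\wh I\|\le C\eps$.
Together with $\|\hat f\|\le C\eps$, this yields
$\|U^*\wh HU-\wh I\|\le C\eps$. Let $H^\perp$ be the compression of $U^*\wh HU$
to $\ran(1-\Pi_0)$. The operator $\wh H_1$ commutes with $\wh I$; write its
restriction to the $\mu$-th level as $I_\mu+\wh Z^\mu$. The first bound in
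\eqref{claim} now gives \eqref{main}.

\subsection{The Harper-type symbols}

If $a=\sum a_k(z)e^{ik\cdot y}$, then
$|a_k|_{u,2\sigma,t}\le e^{-2\sigma|k|}|a|_{u,2\sigma,t}$. The $k$-th Fourier
coefficient of $Z^\mu$ is the $\mu$-th diagonal element of $\hat a_k$ for
$a=Z(1)$. The corresponding element of $e^{ik\cdot\hat z}$ is $\ell(|k|)$, where
$\ell(s)=e^{-hs^2/4}L_\mu(hs^2/2)$ and $L_\mu$ is the Laguerre polynomial. Thus
\eqref{A1} and \eqref{sums} give $\|Z^\mu\|_\sigma\le C/\lambda$ and
\[
\Big\|Z^\mu-\eps\sum v_k\,\ell(|k|)\,e^{ik\cdot y}\Big\|_\sigma
\le C/\lambda^2=C\eps^2/R .
\]
We have $|\ell|\le1$ and $\ell''+\ell'/s+2I_\mu\ell=h^2s^2\ell/4$. Put
$d(s)=\ell(s)-J_0(s\sqrt{2I_\mu})$. The function $(d'^2+2I_\mu d^2)^{1/2}$
vanishes at $0$, and its derivative is at most $h^2s^2/4$. Hence
$(1+\sqrt{2I_\mu})|d|\le h^2(s^3+s^4)$, which completes the proof of
\eqref{Zmu}.

\subsection{The classical limit}

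Fix $\eps$ and $E$, and let $h\to0$. For real frequencies the multiplier in
\eqref{br} tends to $\omega$ and is dominated by $|\omega|$. So the finitely many
$B_n$ converge in $\cA_{3\sigma}$ to their values at $h=0$. A symbol $a$
supported in $\{|I-E|<R^2/4\}$ stays supported in $\{|I-E|<7R^2/24\}$ when
transported by the flows of $W$ and $B$. For such symbols $(1-\Pi)\hat a$ and
$(1-\Pi)\wh B\hat a$ are $O(h^\infty)$, whence
$[\wh B-\mathsf B,\hat a]=O(h^\infty)$. The usual proof of Egorov's theorem
\cite[Chapter~11]{Zw} therefore applies and shows that $U$ quantizes $\Psi$.
Theorem~\ref{T2} is proved. \qed

\begin{remark}
If $\eps\le c_0h$, the series converge by \eqref{glob}, and we may take
$n_*=\infty$. Then $U^*\wh HU=\wh I+\wh Z(1)$ exactly, with
$Z(1)\in\cA_{4\sigma}$. This is a periodic counterpart of the theorem of
\cite{AM}.
\end{remark}

\section{Completeness of the semiclassical spectral series}

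\subsection{The density of states}

A bounded injective map that commutes with the magnetic translations cannot
decrease $\dim$, by the polar decomposition. So the min--max principle holds for
$\dim$. Put
\[
\mathcal N(e)=\eta\,\#\{\mu:I_\mu<E-R^2/4\}
+\sum_{\mu\in\mathcal W}\dim\mathbf 1_{(-\infty,e]}(I_\mu+\wh Z^\mu).
\]
Since $C\eps+\delta<R^2/16$ for large $\lambda$, Theorem~\ref{T2} has the
following consequence, which covers the separatrices as well.

\begin{prop}\label{Pids}
Let $\lambda\ge\lambda_0$. A point of $\Delta_E$ that belongs to one of the sets
$\spec\wh H$ and $\bigcup_{\mu\in\mathcal W}(I_\mu+\spec\wh Z^\mu)$ is within
$\delta$ of the other. Moreover,
\[
\mathcal N(e-\delta)\le\dim\mathbf 1_{(-\infty,e]}(\wh H)\le\mathcal N(e+\delta),
\qquad e\in\Delta_E .
\]
\end{prop}

\subsection{The spectral series of one band}

We shall use the Bohr--Sommerfeld theorem in the following form
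\cite{HR,CdV,VN}. Let $p$ be a smooth real function on $\R^2$, constant outside
a compact set. Suppose that for a compact interval $J$ the set $p^{-1}(J)$ is
an annulus without critical points, or a disc whose only critical point is a
non-degenerate extremum. Then in any compact part of the interior of $J$ the
eigenvalues of $\hat p$ are given, with multiplicity and up to $O(h^L)$, by
\begin{equation}\label{BS}
g_0(I_\nu)+\sum_{2\le j<L}h^jg_j(I_\nu),\qquad I_\nu=(\nu+\tfrac12)h,\quad
\nu=0,1,\dots
\end{equation}
Here $g_0(A)$ is the value of $p$ on the level curve enclosing the area $2\pi A$.
The $g_j(A)$ are smooth and depend only on the germ of $p$ along that curve. The
estimates are locally uniform with respect to $p$ in $C^\infty$.

\begin{defin}
A number $e$ is \emph{$\kappa$-regular} for a real periodic symbol $p$ if at
every point with $|p-e|<2\kappa$ one has $|\nabla p|\ge\kappa$, or
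$\operatorname{Hess}p\ge\kappa$, or $\operatorname{Hess}p\le-\kappa$.

The \emph{Bohr--Sommerfeld points} of $p$ are the numbers \eqref{BS} for its
closed level curves in $\R^2$, taken modulo $\Gamma$, that enclose an area
$2\pi I_\nu$ and lie on a $\kappa$-regular level. The \emph{interior series}
consists of the $\kappa$-regular levels that contain an open curve. The
\emph{singular zone} consists of the numbers that are not $2\kappa$-regular.

Take $p=\lambda Z^\mu$, map these sets by $e\mapsto I_\mu+e/\lambda$, and form the
unions over $\mu\in\mathcal W$. The first two give $\Sigma$, and the third gives
$\Sigma^{\rm sing}$.
\end{defin}

The next statement decouples the components of a level set, as Helffer and
Sj\"ostrand \cite{HS1} did for the wells of Harper's operator.

\begin{prop}\label{Pband}
Let $\|p\|_\sigma\le C$, let $e$ be $\kappa$-regular, and let
$h\le h_{\kappa,L}$. If $p^{-1}(e)$ contains an open curve, then every point of
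$[e-\kappa,e+\kappa]$ is within $C_{\kappa,L}h^L$ of $\spec\hat p$. Otherwise,
for every interval $\Delta\subset[e-\kappa,e+\kappa]$,
\[
\dim\mathbf 1_\Delta(\hat p)\le n(\Delta^+),\qquad
n(\Delta)\le\dim\mathbf 1_{\Delta^+}(\hat p).
\]
Here $\Delta^+$ is the $C_{\kappa,L}h^L$-neighborhood of $\Delta$, and $n$
counts the numbers \eqref{BS} of the curves, modulo $\Gamma$, whose level is
within $3\kappa/2$ of $e$.
\end{prop}

\begin{proof}
We may assume that $e$ is bounded. The admissible pairs $(p,e)$ then form a
compact subset of $C^\infty\times\R$. The construction below is locally uniform
in $(p,e)$, so its constants are uniform.

Choose $J=[e-\kappa',e+\kappa']$, $3\kappa/2<\kappa'<2\kappa$, with non-critical
ends. Each component $K$ of $p^{-1}(J)\subset\R^2$ is a disc, an annulus, or a
periodic strip, and there are finitely many of them modulo $\Gamma$. Strips occur
exactly when $p^{-1}(e)$ contains an open curve. Choose cut-offs $\chi_K$ with
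disjoint supports, equal to $1$ near $K$. Choose real symbols $p_K$ that equal
$p$ near $\operatorname{supp}\chi_K$, are locally constant outside a slightly
larger neighborhood of $K$, and satisfy $p_K^{-1}(J)=K$. Make both choices
compatible with the action of $\Gamma$. Put
\[
P=\bigoplus_K\hat p_K,\qquad T\psi=(\hat\chi_K\psi)_K .
\]
The group $\Gamma$ acts on the direct sum by translating and permuting the
summands, and $T$ intertwines the two actions.

The operator-valued symbols of $P$ and $T$ are bounded with all derivatives. Let
$\phi$ be a smooth function supported in the interior of $J$. Modulo
$O(h^\infty)$, the symbols of $\phi(\hat p)$ and $\phi(\hat p_K)$ are supported in
$p^{-1}(J)$ and in $K$ \cite[Chapter~14]{Zw}. By the composition formula, the
operators
\[
(PT-T\hat p)\phi(\hat p),\quad(T^*T-1)\phi(\hat p),\quad
(\hat pT^*-T^*P)\phi(P),\quad(TT^*-1)\phi(P)
\]
are $O(h^\infty)$. Consequently, if $[a-d,a+d]$ lies within $3\kappa/2$ of $e$
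and $\psi\in\ran\mathbf 1_{[a-d,a+d]}(\hat p)$, then
\[
\|T\psi\|\ge\|\psi\|/2,\qquad\|(P-a)T\psi\|\le(d+O(h^\infty))\|T\psi\| .
\]
So $\mathbf 1_{[a-d-h^L,a+d+h^L]}(P)\,T$ is injective on this subspace. The same
holds with $\hat p$ and $P$ interchanged and $T^*$ in place of $T$. It is
therefore enough to prove the proposition for $P$.

If there are no strips, then $\Gamma$ permutes the components freely. Each
eigenvalue of each $\hat p_K$, with $K$ taken modulo $\Gamma$, contributes
dimension one, and \eqref{BS} finishes the proof.

Let $K$ be a strip. We show that $J\subset\spec\hat p_K$. After a linear change
of variables, $\hat p_K$ is the Weyl operator $p_K(x,h'D_x)$ for some $h'>0$. Its
symbol is $2\pi$-periodic in $x$ and equals a constant $c_\pm$ for large
$\pm\xi$, where $c_+$ and $c_-$ lie on opposite sides of $J$. Its Bloch fibers
are the operators $A(q)$ in $\ell^2(\Z)$ with entries
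$p_{K,n-m}\big(h'(q+\frac{n+m}2)\big)$, where $p_{K,n}(\xi)$ are the Fourier
coefficients in $x$. They are norm continuous in $q$, and $A(q+1)$ is conjugate
to $A(q)$ by the unit shift. If $P_+$ is the projection onto $\{n\ge0\}$, then
$A(q)-c_+P_+-c_-(1-P_+)$ is compact.

Suppose that $a\in J\setminus\spec\hat p_K$. The spectral projection of $A(q)$
for the side of $a$ that contains $c_+$ is continuous in $q$, and it differs from
$P_+$ by a compact operator. Its index relative to $P_+$ \cite{ASS} is therefore
constant. But the shift changes this index by one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{Zmu}, Proposition~\ref{Pband} applies to all the symbols $\lambda Z^\mu$
with the same constants. A number within $2\kappa$ of a $2\kappa$-regular one is
$\kappa$-regular. Hence (a) and (b) follow from Propositions~\ref{Pids}
and~\ref{Pband}.

For (c), let $\Delta_\pm$ be $\Delta$ enlarged or shrunk by $2\delta$ at each end.
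By Proposition~\ref{Pids}, $\dim\mathbf 1_\Delta(\wh H)$ lies between the two sums
$\sum_\mu\dim\mathbf 1_{\Delta_\pm}(I_\mu+\wh Z^\mu)$. Each $\lambda Z^\mu$ has
$O(1/h)$ Bohr--Sommerfeld points. So we can cut $\lambda(\Delta_\pm-I_\mu)$ into
pieces shorter than $\kappa$, at points whose distance from all of them is at least
a constant times $h$. On each piece the inequalities of Proposition~\ref{Pband}
become equalities. Both sums thus equal the number of Bohr--Sommerfeld points in
$\Delta$. The factor $2$ is absorbed in the constant of $\delta$.
\end{proof}

\section{The number of subbands in the case of rational flux}

Let $\eta=N/M$ in lowest terms, and let $a_1,a_2$ generate $\Gamma$. The magnetic
translations by $Ma_1$ and $a_2$ commute. They decompose $\wh H$ into fibers
$\wh H(q)$ with discrete spectrum, and each Landau level into fibers of dimension
$N$. So $\wh Z^\mu$ becomes an $N\times N$ Hermitian matrix $Z^\mu(q)$. A
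\emph{subband} is the range of one of the ordered eigenvalues of $\wh H(q)$. Each
subband carries $1/M$ states per cell.

\begin{prop}
Let $\lambda\ge\lambda_0$.

\textup{(a)} For every $q$, the eigenvalues of $\wh H(q)$ in $\Delta_E$ are given,
with multiplicity and up to $\delta$, by those of the matrices $I_\mu+Z^\mu(q)$,
$\mu\in\mathcal W$.

\textup{(b)} Take $E=I_\mu$. If $C/\lambda+\delta<h/2$, then the part of
$\spec\wh H$ within $C/\lambda+\delta$ of $I_\mu$ is isolated and consists of
exactly $N$ subbands. For fixed $h$ and $\eps$ this applies to all large $\mu$.

\textup{(c)} An interval $\Delta$ as in Theorem~\textup{\ref{T3}(c)} contains
exactly $M$ subbands for each of its Bohr--Sommerfeld points.
\end{prop}

\begin{proof}
The estimate \eqref{main} holds in almost every fiber. The min--max principle and
the continuity in $q$ of the eigenvalues of $\wh H(q)$ and $Z^\mu(q)$ give (a).
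Part (b) follows, since $\|Z^\mu(q)\|\le C/\lambda$. In (c) the ends of $\Delta$
are outside the spectrum by Theorem~\ref{T3}(b). So the number of subbands in
$\Delta$ is $M\dim\mathbf 1_\Delta(\wh H)$.
\end{proof}

\section{Resonances and the sharpness of the exponent}

We prove Theorem~\ref{T4} by a quantitative form of Poincar\'e's argument: at a
broken resonant torus, a first integral must be dependent on the energy. Put
$r_0=\sqrt{2E}\asymp R$. We write $X\lesssim Y$, or $X=\widetilde O(Y)$, if
$|X|\le e^{C\lambda}Y$. Our assumptions give $\eps^{\pm1}\lesssim1$ and
$r_0\lesssim1$.

The positive zeros of $J_0$ lie in $(\frac34\pi,\frac78\pi)+\pi\Z$
\cite[\S15.32]{Wa}, so none of them is twice another. Together with the
asymptotics of $J_0$, this lets us choose $j\in\{1,2\}$ with
$|J_0(jr_0)|\ge cr_0^{-1/2}$. We take
\[
v=w(x_2)+\tau\cos(mkx_1),\qquad w(x_2)=\tfrac12e^{-2\rho}\cos jx_2,\qquad
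\tau=e^{-C_2\lambda}.
\]
The integers $k\asymp\lambda$ and $m\in\{1,2\}$ are chosen below. The constant
$C_2$ is large, so \eqref{v} holds; the constants in $\lesssim$ do not depend on
it. We use the section $\{H=E,\ z_2=0,\ p_2>0\}$ with the coordinates
$(x,p)=(x_1,p_1)$.

\subsection{The integrable motion}

Let $\tau=0$. Then $p$ is constant, $\dot x_1=z_2$, and
$\ddot z_2+z_2=-\eps w'(z_2-p)$. On the section
$\dot z_2=r_1:=(r_0^2-2\eps w(-p))^{1/2}=r_0+O(\eps/r_0)$. Writing
$z_2=r_0\sin t+\xi(t)$, we get
\[
\xi(t)=(r_1-r_0)\sin t-\eps\int_0^t\sin(t-s)\,w'(r_0\sin s+\xi(s)-p)\,ds .
\]
By van der Corput's lemma,
$|\int_0^te^{\pm ijr_0\sin s}a(s)\,ds|\le Cr_0^{-1/2}\|a\|_{C^1}$ for $t\le3\pi$.
So on the unit ball of $C^1[0,3\pi]$ the right-hand side and its derivatives in
$\xi$ and $p$ are $O(1/\lambda)$. Hence $\xi$ and $\partial_p\xi$ are
$O(1/\lambda)$ in $C^1$. The same estimate shows that the linearized flow is
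bounded over one turn, and so is $\lesssim1$ over $O(\lambda)$ turns.

The return time is $T=2\pi+O(1/(\lambda r_0))$. The return map is
$(x,p)\mapsto(x+\alpha(p),p)$, where
\[
\alpha(p)=-\eps\int_0^Tw'(z_2-p)\,dt=A\sin jp+O(\lambda^{-2}),\qquad
A=-\pi\eps je^{-2\rho}J_0(jr_0).
\]
Both expansions may be differentiated once in $p$. Also $\alpha''\lesssim1$ and
$|A|\asymp1/\lambda$. Put $k=\lceil4\pi/|A|\rceil$. There is a $p_*$ such that
\begin{equation}\label{res}
\alpha(p_*)=2\pi/k,\qquad|\sin jp_*|=\tfrac12+O(1/\lambda),\qquad
k|\alpha'(p_*)|\asymp1 .
\end{equation}

For $p=p_*$ consider $M_m=\int_0^Te^{imk(x_1(t)-x_1(0))}dt$. The integrand is
$T$-periodic. The function $(x_1(t)-x_1(0))/r_0$ is bounded in $C^3$ and is
$C^2$-close to $1-\cos t$. It has two critical points per period, and at them
$\ddot x_1=\pm r_1$ by the conservation of energy. The stationary phase method
gives, for some real $\vartheta$ independent of $m$,
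\[
|M_m|=\Big(\frac{2\pi}{mkr_1}\Big)^{1/2}\big(|1-ie^{im\vartheta}|+o(1)\big),
\qquad\lambda\to\infty .
\]
The numbers $e^{i\vartheta}$ and $e^{2i\vartheta}$ cannot both be close to $-i$.
We choose $m\in\{1,2\}$ with $|M_m|\ge c(kr_0)^{-1/2}$.

\subsection{The perturbed motion}

Over $k$ turns the perturbed and the unperturbed trajectories differ by
$\widetilde O(\tau)$. So the $k$-th iterate of the return map, with $x$ taken
modulo $2\pi$, is
\begin{equation}\label{map}
(x,p)\mapsto(x+k\alpha(p)-2\pi,\ p)+\widetilde O(\tau).
\end{equation}
Since $\dot p_1=\eps\tau mk\sin(mkx_1)$, the increment of $p$ at $(x,p_*)$ is
\[
\eps\tau mk^2\Im(e^{imkx}M_m)+\widetilde O(\tau^2).
\]
Choose $x_*$ maximizing the first term. The increment at $(x_*,p_*)$ is then
$\gtrsim\tau$.

Let $\Psi$ be as in Theorem~\ref{T1}, and put
$g=H\circ\Psi-\overline{H\circ\Psi}$. Suppose that $|g|\le\tau^4$ for
$I\in\Delta_E$. There $\partial^2g\lesssim1$ by Cauchy's inequalities, so
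interpolation on each circle gives $\partial g\lesssim\tau^2$. This region contains
$\Psi^{-1}(\{H=E\})$. Thus the function $\mathcal J=I\circ\Psi^{-1}$ satisfies
$\{H,\mathcal J\}\lesssim\tau^2$ on the energy surface. Its restriction to the
section is $2\pi$-periodic in $x$, has first and second derivatives $\lesssim1$,
and changes by $\widetilde O(\tau^2)$ under \eqref{map}.

Apply this at $(x_*,p_*+\sqrt\tau)$, where the displacement is
$(k\alpha'(p_*)\sqrt\tau,0)+\widetilde O(\tau)$. By \eqref{res} we get
$\partial_x\mathcal J(x_*,p_*)\lesssim\sqrt\tau$. Applying it next at $(x_*,p_*)$,
we get $\partial_p\mathcal J(x_*,p_*)\lesssim\sqrt\tau$. The flow is uniformly
transversal to the section. Hence $|d\mathcal J\wedge dH|\lesssim\sqrt\tau$ at this
point.

On the other hand, at the preimage of this point under $\Psi$ we have
$|z|=r_0+O(1/\lambda)$ and $y_2=-p_*+O(1/\lambda)$. By Theorem~\ref{T1} and
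\eqref{res},
\[
|\partial_{y_2}(H\circ\Psi)|=\frac{|A|}{2\pi}|\sin jp_*|+O(\lambda^{-2}+\delta)
\ge c/\lambda .
\]
Since $I$ depends only on $z$, this gives $|dI\wedge d(H\circ\Psi)|\ge c/\lambda$.
For large $C_2$ we have a contradiction, which proves \eqref{low}. The classical
consequence follows from $\sup|g|\le2\sup|H\circ\Psi-I-Z|$.

\subsection{The quantum remainder}

Let $\delta(h)$ be the norm in \eqref{main}, and let $h\to0$ along a sequence on
which it is bounded. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on
$\Delta_E$ and supported in $|I-E|<R^2/4$. By \eqref{Zmu}, the operators
$\wh HU\chi(\wh I)$ are uniformly bounded. Since $U$ quantizes $\Psi$,
\[
\chi(\wh I)\,U^*\wh HU\,\chi(\wh I)=\Op\big(\chi(I)^2\,H\circ\Psi\big)+o(1).
\]
The left-hand side is within $\delta(h)$ of an operator commuting with $\wh I$.
Subtracting its mean under the conjugations by $e^{i\varphi\wh I/h}$, we get
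$\|\Op(\chi^2g)\|\le2\delta(h)+o(1)$. The norm on the left tends to
$\sup|\chi^2g|$, and \eqref{low} completes the proof of Theorem~\ref{T4}. \qed

\section{Discussion}

The set $\Sigma^{\rm sing}$ cannot be left out of Theorem~\ref{T3}(b), since every
value of a symbol is close to the spectrum of its quantization. When many bands
overlap, their singular zones may fill an interval. There one has to use
Proposition~\ref{Pids}, and apply Proposition~\ref{Pband} to each band separately.

By \eqref{Zmu}, our Bohr--Sommerfeld points have the same leading term as those of
\cite{BDP}. Their higher corrections are defined through $Z^\mu$, and we have not
compared them term by term with those given by the canonical operator. For a fixed
analytic symbol with a single closed curve, the error in \eqref{BS} can be made
exponentially small in $h$ \cite{Du}; we have not proved a uniform version of this.
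Nor do we claim that the gaps between the subbands are open.

Theorem~\ref{T4} shows that $\lambda$ is the right order of the exponent for a
conjugation uniform in $h$ and over the class \eqref{v}. Its potential depends on
$\eps$ and $E$. It does not determine the best constant $c$, and it gives no lower
bound for the distance between the two spectra.

\appendix

\section{Coherent states and operator estimates}

We prove Proposition~\ref{PA}. Let $\psi_u$, $u\in\R^2$, be the coherent states of
$\wh I$, so that $|(\psi_u,\psi_{u'})|=e^{-|u-u'|^2/4h}$. The map
$\mathcal T\psi(u)=(\psi_u,\psi)$ is an isometry into $L^2(du/2\pi h)$. For a
rotation-invariant set $A$, the operator $T_A=\mathcal T^*\mathbf 1_A\mathcal T$
acts on the $\mu$-th level as a number $P_\mu(A)$. Here $P_\mu$ is a probability
law under which $|u|^2/h$ has the $\chi^2$ distribution with $2\mu+2$ degrees of
freedom. With $R_\mu^2=1+2I_\mu$, the variable $\langle u\rangle^2$ has mean
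$R_\mu^2+h$ and variance at most $2R_\mu^2$.

\begin{proof}[Proof of \eqref{A1}]
Take $A=\{R/8\le\langle u\rangle\le4R\}\subset\Omega$. On $\ran\Pi$ we have
$R^2/4\le R_\mu^2\le7R^2/4$. Markov's inequality bounds the probability of
$\langle u\rangle>4R$ by $1/4$. The event $\langle u\rangle<R/8$ requires $R>8$, and
Chebyshev's inequality then bounds its probability by $1/4$. So $T_A\ge1/2$ on
$\ran\Pi$. Writing $\Pi=T_AT_A^{-1}\Pi$, we see that it suffices to estimate on
$A\times A$ the operator-valued kernel
\[
\mathcal K(u,u')=(e^{\theta\wh I/h}\psi_u,\ \hat a\,e^{-\theta\wh I/h}\psi_{u'}).
\]

The vector $e^{\theta\wh I/h}\psi_u$ is a multiple of $\psi_{e^\theta u}$. For
$a=\sum a_k(z)e^{ik\cdot y}$, normal ordering therefore gives
\[
\mathcal K(u,u')=(\psi_u,\psi_{u'})\sum_k(e^{h\Delta_z/4}a_k)(w)\,e^{ik\cdot\hat y},
\]
where $w\in\mathbb C^2$ satisfies $\Re w=(e^\theta u+e^{-\theta}u')/2$ and
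$|\Im w|=|e^\theta u-e^{-\theta}u'|/2$. Put $x=|u-u'|/2$. If $|\theta|\le c/R$, then
$|\Re w-u|$ and $|\Im w|$ are at most $m=x+\sigma/4$.

The Gaussian convolution $e^{h\Delta_z/4}$ may be computed from any representation
\eqref{rep} at the point $u$. It turns each exponential into
$e^{i\xi\cdot(w-u)-h\xi\cdot\xi/4}$, whose modulus is at most
\begin{multline*}
\exp\Big(m|\Re\xi|-\frac h4|\Re\xi|^2+tm+\frac{ht^2}4\Big)\\
\le e^{2\sigma|\Re\xi|}\exp\Big(\frac{(m-2\sigma)_+^2}h+tm+\frac{ht^2}4\Big).
\end{multline*}
Multiply by $e^{-x^2/h}$, use $ht\le\sigma$, and treat $x\le7\sigma/4$ and
$x\ge7\sigma/4$ separately. The result is
\[
\|\mathcal K(u,u')\|\le e^{\sigma t}|a|_{u,2\sigma,t}\;e^{-\min(x^2,\sigma x)/2h}.
\]
Schur's test for the measure $du/2\pi h$ now gives \eqref{A1}.
\end{proof}

\begin{proof}[Proof of \eqref{A2}]
Under $P_\mu$ the variable $\langle u\rangle$ is a $\sqrt h$-Lipschitz function of a
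standard Gaussian vector, and its mean is $R_\mu+O(\sqrt h)$. Gaussian concentration
gives
\[
P_\mu(|\langle u\rangle-R_\mu|\ge d)\le Ce^{-cd^2/h}.
\]
The values of $R_\mu$ on $\ran\Pi_j$ and on $\ran(1-\Pi_{j+1})$ are separated by
$3c'R$, for an absolute constant $c'>0$. So, up to $Ce^{-cR^2/h}$ in norm,
$\mathcal T$ maps these two subspaces to functions supported in two sets at distance
at least $c'R$. The operator $e^{i\xi\cdot\hat z}$ translates $|\mathcal T\psi|$ by a
vector of length $h|\xi|$. Hence
\[
\|(1-\Pi_{j+1})e^{i\xi\cdot\hat z}\Pi_j\|\le Ce^{-cR^2/h}\qquad\text{for }h|\xi|<c'R .
\]
The remaining frequencies of $a$ have total mass at most
$e^{-\sigma c'R/h}|a|_\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~Asch, C.~Meresse, \emph{A constant of quantum motion in two
dimensions in crossed magnetic and electric fields}, arXiv:1006.0326.

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon, \emph{The index of a pair of
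projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BGP} D.~Bambusi, S.~Graffi, T.~Paul, \emph{Normal forms and quantization
formulae}, Comm. Math. Phys. \textbf{207} (1999), 173--195.

\bibitem{BDP} J.~Br\"uning, S.~Yu.~Dobrokhotov, K.~V.~Pankrashkin, \emph{The
spectral asymptotics of the two-dimensional Schr\"odinger operator with a strong
magnetic field}, Russ. J. Math. Phys. \textbf{9} (2002), nos.~1 and~4;
arXiv:math-ph/0411012.

\bibitem{BDPo} J.~Br\"uning, S.~Yu.~Dobrokhotov, M.~Poteryakhin, \emph{On
averaging for Hamiltonian systems with one fast phase and small amplitudes},
arXiv:math/0105164.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to all orders},
Ann. Henri Poincar\'e \textbf{6} (2005), 925--936.

\bibitem{De} A.~Deprit, \emph{Canonical transformations depending on a small
parameter}, Celestial Mech. \textbf{1} (1969), 12--30.

\bibitem{Du} A.~Duraffour, \emph{Analytic microlocal Bohr--Sommerfeld expansions},
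arXiv:2501.06046.

\bibitem{HR} B.~Helffer, D.~Robert, \emph{Puits de potentiel g\'en\'eralis\'es et
asymptotique semi-classique}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41}
(1984), 291--331.

\bibitem{HS1} B.~Helffer, J.~Sj\"ostrand, \emph{Analyse semi-classique pour
l'\'equation de Harper}, M\'em. Soc. Math. France \textbf{34} (1988).

\bibitem{HS2} B.~Helffer, J.~Sj\"ostrand, \emph{\'Equation de Schr\"odinger avec
champ magn\'etique et \'equation de Harper}, Lecture Notes in Phys. \textbf{345},
Springer, 1989, 118--197.

\bibitem{Iv} V.~Ivrii, \emph{Microlocal Analysis and Precise Spectral
Asymptotics}, Springer, 1998.

\bibitem{Ne} A.~I.~Neishtadt, \emph{The separation of motions in systems with
rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem{Nen} G.~Nenciu, \emph{On asymptotic perturbation theory for quantum
mechanics: almost invariant subspaces and gauge invariant magnetic perturbation
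theory}, J. Math. Phys. \textbf{43} (2002), 1273--1298.

\bibitem{Pa} K.~Pankrashkin, \emph{On semiclassical dispersion relations of
Harper-like operators}, arXiv:math-ph/0401049.

\bibitem{PRV} A.~Pushnitski, G.~Raikov, C.~Villegas-Blas, \emph{Asymptotic density
of eigenvalue clusters for the perturbed Landau Hamiltonian}, Comm. Math. Phys.
\textbf{320} (2013), 425--453.

\bibitem{RV} N.~Raymond, S.~V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D
magnetic wells}, Ann. Inst. Fourier \textbf{65} (2015), 137--169.

\bibitem{VN} S.~V\~u Ng\d{o}c, \emph{Syst\`emes int\'egrables semi-classiques: du
local au global}, Panoramas et Synth\`eses \textbf{22}, Soc. Math. France, 2006.

\bibitem{Wa} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

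\end{document}
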